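\documentclass{amsart}
\usepackage{amssymb}

\title[Finite spin groups and Tezuka's conjecture]
{Cohomology rings of finite spin groups and Tezuka's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\Loop}{\mathcal{L}}
\newcommand{\spin}{\mathrm{Spin}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sq}{\mathrm{sq}}

\begin{document}

\begin{abstract}
Let $q$ be a power of an odd prime. We compare the mod $2$ cohomology of the
finite spin group of $x_1^2+\cdots+x_n^2$ over $\F_q$ with that of the
classifying space of the loop group of $\spin(n)$. If $q\equiv\pm1 \bmod 8$,
they are isomorphic as algebras over the Steenrod algebra. If
$q\equiv\pm3\bmod 8$, $n\geq 14$ and $n\neq16$, they are not even isomorphic
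as rings. This disproves Tezuka's conjecture. We also show that the conjecture
holds for each connected compact Lie group when $q$ is $\ell$-adically close
enough to $1$, and that its additive form has counterexamples at every prime
$\ell$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we compare the cohomology rings of finite Chevalley groups and
of loop groups by restricting both to finite subgroups. For spin groups, the
result is the following theorem.

\begin{theorem}\label{theorem:main}
Let $q$ be a power of an odd prime, $V$ a nondegenerate quadratic space of
dimension $n\geq3$ over $\F_q$ and $\spin(V)$ its finite spin group. Consider
the condition
\begin{equation}\tag{$*$}
q\equiv\pm1 \bmod 8,\ \text{and either $n$ is odd or $\det V$ is a square.}
\end{equation}
\begin{itemize}
\item[(1)] If $(*)$ holds, then $H^*(B\spin(V);\Z/2)$ and
$H^*(\Loop B\spin(n);\Z/2)$ are isomorphic as algebras over the mod $2$
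Steenrod algebra.
\item[(2)] If $(*)$ fails, $n\geq14$ and $n\neq16$, then they are not
isomorphic, even as ungraded rings.
\end{itemize}
\end{theorem}

Here $\Loop X=\mathrm{Map}(S^1,X)$ is the free loop space. For a connected
compact Lie group $G$, the space $\Loop BG$ is a classifying space of the loop
group $\Loop G$; see \cite{atiyah-bott}. When $n$ is odd or $\det V$ is a
square, $\spin(V)$ is the spin group of $x_1^2+\cdots+x_n^2$. This is the
Chevalley group $\spin_n(\F_q)$ unless $n\equiv2$ and $q\equiv3 \bmod 4$.

Let $G(\F_q)$ be the finite Chevalley group associated with $G$, and $\ell$ a
prime not dividing $q$. The comparison above goes back to Tezuka
\cite{tezuka}. We state his conjecture in the generality of
\cite{kameko-2008,kameko-2014}.

\begin{conjecture}[Tezuka]\label{conjecture:tezuka}
If $q\equiv1\bmod\ell$, and $q\equiv 1\bmod 4$ in the case $\ell=2$, then
$H^*(BG(\F_q);\Z/\ell)$ and $H^*(\Loop BG;\Z/\ell)$ are isomorphic rings.
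\end{conjecture}

For $\ell=2$ and $G=\spin(n)$, Kameko \cite{kameko-2014} proves that they are
isomorphic as graded vector spaces, and conjectures that they are isomorphic
as algebras over the Steenrod algebra. Kaji \cite{kaji} proves the latter for
$n=7,8,9$, using the method of Kishimoto and Kono \cite{kishimoto-kono}. For
semisimple $G$, Grodal and Lahtinen \cite{grodal-lahtinen} show that the
existence of a certain fundamental class gives an isomorphism of the
associated graded algebras for the Serre filtrations. They establish its
existence for all simply connected classical groups with
$q\equiv1\bmod\ell$, and they report knowing no example in which it fails to
exist.

Theorem~\ref{theorem:main} shows that, for large spin groups, the filtrations
can be removed exactly when $(*)$ holds. In particular,
Conjecture~\ref{conjecture:tezuka} is false for the simply connected group
$G=\spin(14)$, $\ell=2$ and $q=5$.

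Part (1) follows from a more precise statement, for which we need some
notation. Let $k$ be an algebraic closure of $\F_q$. We also write $G$ for the
reductive group over $k$ associated with $G$, and $F:G\to G$ for the Frobenius
map of an $\F_q$-structure. For $\sigma\in\{1,F\}$, let $G_\sigma$ be the
variety $G$ with the action
\[
g\cdot x=gx\sigma(g)^{-1}.
\]
As we recall in \S2, the equivariant \'etale cohomology $H^*_G(G_\sigma)$ is
that of $\Loop BG$ for $\sigma=1$, and that of the finite group $G^F$ for
$\sigma=F$. Now take $G=\spin(n)$, with the $\F_q$-structure given by
$x_1^2+\cdots+x_n^2$. Let $\bar A\subset G$ be the inverse image of the group
of diagonal matrices in $SO(n)$. Since $F$ fixes $\bar A$ pointwise, $G_1$ and
$G_F$ are the same $\bar A$-variety.

\begin{theorem}\label{theorem:image}
For $G=\spin(n)$, $n\geq3$ and $\ell=2$, the restrictions
\[
H^*_G(G_1)\longrightarrow H^*_{\bar A}(G)\longleftarrow H^*_G(G_F)
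\]
are monomorphisms. If $q\equiv\pm1\bmod8$, their images coincide.
\end{theorem}

The idea of comparing these two images is Kameko's. He conjectures their
equality for all odd $q$ in \cite[\S6]{kameko-2014}, in the language of
homotopy fixed points. By Theorem~\ref{theorem:main}\,(2), the congruence
cannot be dropped.

Next, we determine what survives of Conjecture~\ref{conjecture:tezuka} for
general $G$. It becomes true under a congruence depending on $G$.

\begin{theorem}\label{theorem:close}
For each connected compact Lie group $G$ and each prime $\ell$, there is an
integer $e$ such that, for every prime power $q\equiv1\bmod\ell^e$, the
algebras $H^*(BG(\F_q);\Z/\ell)$ and $H^*(\Loop BG;\Z/\ell)$ are isomorphic
over the mod $\ell$ Steenrod algebra.
\end{theorem}

This strengthens the additive result of Kameko \cite{kameko-2008} and the
isomorphism of associated graded algebras given by
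\cite[Theorems B and C]{grodal-lahtinen}. By Theorem~\ref{theorem:main}, the
least $e$ for $\ell=2$ and $G=\spin(n)$ is $3$ when $n\geq14$, $n\neq16$. On
the other hand, no congruence independent of $G$ is enough at any prime, even
for an additive isomorphism.

\begin{theorem}\label{theorem:additive}
Let $\ell$ be a prime, $m\geq3$ and $G=SU(\ell^m)/\mu_\ell$, where $\mu_\ell$
is the central subgroup of order $\ell$. Suppose that $q\equiv1\bmod\ell$ and
$q\not\equiv1\bmod\ell^{m-1}$. Then $H^*(BG(\F_q);\Z/\ell)$ and
$H^*(\Loop BG;\Z/\ell)$ have different Poincar\'e series.
\end{theorem}

By \cite[Theorem B]{grodal-lahtinen}, these finite groups have no fundamental
class.

The paper is organized as follows. In \S2, we collect facts on equivariant
\'etale cohomology. In \S3, we prove Theorem~\ref{theorem:image}. In \S4, we
prove Theorem~\ref{theorem:main} assuming Proposition~\ref{proposition:code}
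on binary codes, which is proved in \S5. In \S6 and \S7, we prove
Theorems~\ref{theorem:close} and \ref{theorem:additive}. In \S8, we list the
cases that we do not decide.

\section{Cohomology of quotient stacks}

In this section, we recall the results used throughout. For a linear algebraic
group $G$ over $k$ and a $G$-variety $X$, we denote by $H^*_G(X)$ the \'etale
cohomology of the stack $[X/G]$ with coefficients in $\Z/\ell$. It is the
cohomology of the simplicial scheme $G^\bullet\times X$, so it is naturally an
algebra over the Steenrod algebra \cite{friedlander}.

Suppose that $G$, $X$ and the action lift to the Witt ring of $k$, and that
the lifts of $G$ and $X$ are, as schemes, finite disjoint unions of split
reductive groups. Base change from $k$ to $\mathbb{C}$ is then an isomorphism
on the cohomology of each term of $G^\bullet\times X$, by
\cite{friedlander-parshall}. Hence $H^*_G(X)$ is naturally isomorphic to the
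topological equivariant cohomology of the complex points, compatibly with
products and Steenrod operations; compare
\cite[Proposition 8.8]{friedlander}. In particular, the classifying stacks and
homogeneous spaces of $O(n)$ and $GL_d$ used below have their familiar
cohomology.

\begin{proposition}\label{proposition:models}
For a connected reductive group $G$, there are isomorphisms of algebras over
the Steenrod algebra
\[
H^*_G(G_1)\cong H^*(\Loop BG;\Z/\ell),\qquad
H^*_G(G_F)\cong H^*(BG^F;\Z/\ell).
\]
\end{proposition}

\begin{proof}
The Borel construction for the conjugation action of a compact Lie group on
itself is the free loop space of its classifying space. This gives the first
isomorphism. By Lang's theorem, $G_F=G/G^F$, so $[G_F/G]=BG^F$.
\end{proof}

We use the Leray--Hirsch theorem for maps of stacks $f$ that are locally
trivial in the smooth topology. It holds because global classes restricting to
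a basis of the cohomology of the fibre split $Rf_*\Z/\ell$ into shifted
constant sheaves.

Let $\Omega$ be an algebraic closure of $\F_\ell$ and $A$ an elementary
abelian $\ell$-group. Modulo nilpotent elements, $H^*(BA)$ is the ring of
polynomials over $\F_\ell$ on $A\otimes\Omega$. We call $v\in A\otimes\Omega$
\emph{generic} if it lies on no hyperplane defined over $\F_\ell$. Consider
triples $(A,c,v)$, where $A\subset G$ is an elementary abelian
$\ell$-subgroup, $c$ is a component of $X^A$ and $v\in A\otimes\Omega$ is
generic. Restricting to $BA$ at a point of $c$ and evaluating at $v$, we
obtain a ring homomorphism $H^*_G(X)\to\Omega$. The following algebraic
version of Quillen's theorems \cite{quillen} is proved in
\cite[\S\S4--6 and 11]{illusie-zheng}.

\begin{theorem}[Quillen, Illusie--Zheng]\label{theorem:quillen}
The algebra $H^*(BG)$ is finitely generated and $H^*_G(X)$ is a finite module
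over it. There are finitely many conjugacy classes of pairs $(A,c)$. The above
construction is a bijection from the set of $G$-conjugacy classes of triples
$(A,c,v)$ to the set of ring homomorphisms $H^*_G(X)\to\Omega$.
\end{theorem}

\section{Proof of Theorem~\ref{theorem:image}}

In this section, $\ell=2$ and $G=\spin(n)$. We realize $G$ in the Clifford
algebra over $k$ with anticommuting generators $e_1,\dots,e_n$, $e_i^2=1$. The
map $F$ fixes each $e_i$ and raises coefficients to the $q$-th power. For
$I\subset\{1,\dots,n\}$, let $e_I$ be the product of the $e_i$, $i\in I$, in
increasing order. Then $\bar A=\{\pm e_I \mid |I|\text{ is even}\}$. For
$1\leq i<n$, put
\[
T_i=\{a+be_ie_{i+1}\mid a^2+b^2=1\},\qquad P_i=T_i\bar A.
\]
The torus $T_i$ is normalized by $\bar A$, and $T_i\cap\bar A$ has order $4$.
In the coordinate $t=a+b\sqrt{-1}$ on $T_i$, we have
\[
F(t)=t^{q^*},\qquad\text{where } q^*=\pm q,\quad q^*\equiv1\bmod 4.
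\]

For a $G$-variety $X$, let $\bar A\times\bar A$ act on $P_i\times X$ by
$(a,b)(g,x)=(agb^{-1},b\cdot x)$. The maps $d_0(g,x)=x$ and
$d_1(g,x)=g\cdot x$ are equivariant for $(a,b)\mapsto b$ and
$(a,b)\mapsto a$, respectively. They induce
\[
d_0^*,\,d_1^*:H^*_{\bar A}(X)\to H^*_{\bar A\times\bar A}(P_i\times X).
\]
The next proposition is an analogue, for real flag manifolds, of the
description of equivariant cohomology by divided differences; compare
\cite{holm-sjamaar}.

\begin{proposition}\label{proposition:descent}
The restriction $H^*_G(X)\to H^*_{\bar A}(X)$ is a monomorphism. Its image
consists of the classes $y$ such that $d_0^*y=d_1^*y$ for every $i$.
\end{proposition}

\begin{proof}
Let $A_n\subset O(n)$ be the diagonal subgroup, with
$H^*(BA_n)=\Z/2[x_1,\dots,x_n]$, and let
$O_i=O(1)^{i-1}\times O(2)\times O(1)^{n-i-1}$. The maps
$[X/\bar A]\to[X/P_i]\to[X/G]$ are pulled back from $BA_n\to BO_i\to BO(n)$.

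The Schubert polynomials $\mathfrak S_w$, $w\in S_n$, are a basis of
$H^*(BA_n)$ over $H^*(BO(n))$. Those with $w(i)<w(i+1)$ are a basis of the
subring $H^*(BO_i)$ of polynomials symmetric in $x_i,x_{i+1}$; see
\cite{macdonald}. By the Leray--Hirsch theorem, $H^*_{\bar A}(X)$ is free over
$H^*_G(X)$ on the $\mathfrak S_w$, and $H^*_{P_i}(X)$ is the submodule spanned
by those with $w(i)<w(i+1)$. Only $w=1$ satisfies all these inequalities, and
$\mathfrak S_1=1$. Therefore, inside $H^*_{\bar A}(X)$, we have
\[
H^*_G(X)=\bigcap_i H^*_{P_i}(X).
\]

It remains to show that $H^*_{P_i}(X)$ is the equalizer of $d_0^*$ and
$d_1^*$. The stack $[(P_i\times X)/(\bar A\times\bar A)]$ is the fibre product
of $[X/\bar A]$ with itself over $[X/P_i]$, and $d_0,d_1$ are the projections.
So $d_0^*=d_1^*$ on $H^*_{P_i}(X)$. By the Leray--Hirsch theorem again,
$H^*_{\bar A}(X)$ is free over $H^*_{P_i}(X)$ on $1,x_i$, and the cohomology
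of the fibre product is free over $d_0^*H^*_{\bar A}(X)$ on $1,d_1^*x_i$. For
$y=y_0+y_1x_i$ with $y_0,y_1\in H^*_{P_i}(X)$, we have
\[
d_1^*y=d_0^*y_0+d_0^*y_1\cdot d_1^*x_i.
\]
This equals $d_0^*y$ if and only if $y_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:image}]
Injectivity is part of Proposition~\ref{proposition:descent}. Suppose that
$q\equiv\pm1\bmod8$, that is, $q^*\equiv1\bmod8$. Fix $i$ and write $T=T_i$,
$P=P_i$. For $X=G_\sigma$, the action of $\bar A\times\bar A$ on $P\times G$
and the map $d_0$ do not depend on $\sigma$. So it suffices to show that
\[
d_1(g,x)=gxg^{-1}\quad\text{and}\quad d_1'(g,x)=gxF(g)^{-1}
\]
induce the same homomorphism.

Define $\kappa:P\to T$ by $\kappa(ta)=t^{(1-q^*)/2}$ for $t\in T$,
$a\in\bar A$. It is well defined, because the exponent is divisible by
$4=|T\cap\bar A|$. It satisfies
\[
\kappa(agb^{-1})=a\kappa(g)a^{-1},\qquad gF(g)^{-1}=\kappa(g)^2
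\qquad(a,b\in\bar A,\ g\in P).
\]
Let $\bar A$ act on $G\times T$ by conjugation. Let $\mathrm{pr}$ and $\mu$ be
the projection and the multiplication $G\times T\to G$, and let $\sq:T\to T$
be the squaring map. With $\varphi(g,x)=(gxg^{-1},\kappa(g))$, we have
factorizations into equivariant maps
\[
d_1=\mathrm{pr}\circ\varphi,\qquad
d_1'=\mu\circ(1\times\sq)\circ\varphi.
\]

Let $u\in H^1_{\bar A}(T)$ be the class of the equivariant double cover $\sq$.
It restricts to the generator of $H^1(T)$, so $H^*_{\bar A}(G\times T)$ is
free over $H^*_{\bar A}(G)$ on $1,u$. The cover has equivariant sections over
the point $1\in T$ and after pull-back along itself. Hence $u$ vanishes at $1$
and $\sq^*u=0$. Since $\mu=\mathrm{pr}$ on $G\times\{1\}$, for each
$y\in H^*_{\bar A}(G)$ there is a class $y'$ with
\[
\mu^*y=\mathrm{pr}^*y+\mathrm{pr}^*y'\cdot u.
\]
Therefore $(1\times\sq)^*\mu^*y=\mathrm{pr}^*y$, and $d_1'$ and $d_1$ agree in
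cohomology.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}

First, we obtain a necessary condition for a ring isomorphism by counting
homomorphisms to finite fields. The count is in the spirit of Shintani
descent.

\begin{proposition}\label{proposition:obstruction}
Let $G$ be connected reductive, and suppose that $H^*_G(G_F)$ and $H^*_G(G_1)$
are isomorphic as ungraded rings. Let $E\subset G$ be an elementary abelian
$\ell$-subgroup and $g\in N_G(E)$. Then there exists $h\in G$ such that
\[
hF(a)h^{-1}=a\ \text{ for all } a\in E,\qquad hF(g)h^{-1}\in g\,C_G(E)^\circ.
\]
\end{proposition}

\begin{proof}
For $r\geq0$, let $I_r(\sigma)$ be the finite set of conjugacy classes of
pairs $(\rho,c)$, where $\rho:\F_\ell^r\to G$ is a monomorphism and $c$ is a
component of the fixed point set of $\rho$ in $G_\sigma$. It is empty for
large $r$. The group $\Gamma_r=GL_r(\F_\ell)$ acts on $I_r(\sigma)$, and it
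acts freely on the set $\Omega^r_+$ of generic vectors in $\Omega^r$. By
Theorem~\ref{theorem:quillen}, the ring homomorphisms
$H^*_G(G_\sigma)\to\Omega$ are parametrized by
$\coprod_r I_r(\sigma)\times_{\Gamma_r}\Omega^r_+$.

Let $Q$ be a power of $\ell$. The $Q$-th power map of $\Omega$ acts on this
set through the coordinatewise power $v\mapsto v^{(Q)}$. Hence the number of
ring homomorphisms $H^*_G(G_\sigma)\to\F_Q$ is
\begin{equation}\label{equation:count}
\sum_r\frac1{|\Gamma_r|}\sum_{\gamma\in\Gamma_r}
|I_r(\sigma)^\gamma|\cdot|\{v\in\Omega^r_+\mid v^{(Q)}=\gamma v\}|.
\end{equation}
The solutions of $v^{(Q)}=\gamma v$ form an $\F_Q$-structure on $\Omega^r$.
Each of the fewer than $\ell^r$ rational hyperplanes contains at most
$Q^{r-1}$ of its $Q^r$ points. So, for large $Q$, the last factor in
\eqref{equation:count} is positive for all $r$ and $\gamma$ that occur.

Fix $\gamma$ and a $\gamma$-stable conjugacy class of monomorphisms $\rho$.
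Let $N(\sigma)$ be the number of elements of $I_r(\sigma)^\gamma$ lying over
this class. We claim that $N(F)\leq N(1)$. The fixed point set of $\rho$ in
$G_\sigma$ is $\{x\mid x(\sigma\rho)x^{-1}=\rho\}$. If $F\rho$ is not
conjugate to $\rho$, then $N(F)=0$, while $N(1)>0$ because of the component of
$x=1$.

Otherwise, by Lang's theorem, we may choose $\rho$ in its class with
$F\rho=\rho$. For both $\sigma$, the fixed point set is then the centralizer
$C$ of $\rho$. Put
\[
\pi=C/C^\circ,\qquad
\pi_\gamma=\{g\in G\mid g\rho g^{-1}=\rho\circ\gamma\}/C^\circ.
\]
The elements of $I_r(\sigma)$ over the class of $\rho$ are the orbits of $\pi$
on itself for the action $g\cdot x=gx\sigma(g)^{-1}$. The orbit of $x$ is
fixed by $\gamma$ if and only if $gx\sigma(g)^{-1}=x$ for some
$g\in\pi_\gamma$. In that case, the number of such $g$ is the order of the
stabilizer of $x$ in $\pi$. Thus
\[
N(\sigma)=\frac1{|\pi|}\sum_{g\in\pi_\gamma}
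|\{x\in\pi\mid x\sigma(g)x^{-1}=g\}|.
\]
The summand is $|C_\pi(g)|$ if $\sigma(g)$ is $\pi$-conjugate to $g$, and it
is zero otherwise. This proves the claim. It also shows that $N(F)=N(1)$ only
if $F(g)$ is $\pi$-conjugate to $g$ for all $g\in\pi_\gamma$.

By hypothesis, \eqref{equation:count} has the same value for $\sigma=F$ and
$\sigma=1$. So $N(F)=N(1)$ for all $\gamma$ and $\rho$. The conclusion of the
proposition is unaffected by conjugating $E$ and $g$ simultaneously. It
follows by taking $\rho$ with image $E$ and $\gamma$ induced by $g$.
\end{proof}

Elementary abelian subgroups of spin groups are described by doubly even
codes; see Wood \cite{wood}. We identify vectors in $\F_2^n$ with subsets of
$\{1,\dots,n\}$. The following proposition is proved in the next section.

\begin{proposition}\label{proposition:code}
For $n\geq14$, $n\neq16$, there is a subspace $\mathcal C\subset\F_2^n$ such
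that
\begin{itemize}
\item[(a)] $|I|$ is divisible by $4$ for every $I\in\mathcal C$,
\item[(b)] the $n$ coordinate functions are pairwise distinct on $\mathcal C$,
and
\item[(c)] $\mathcal C$ is preserved by an odd permutation $\gamma\in S_n$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{theorem:main} assuming
Proposition~\ref{proposition:code}]
Part (1) follows from Theorem~\ref{theorem:image} and
Proposition~\ref{proposition:models}. For part (2), we use the notation of \S3
and put
\[
E=\{\pm e_I\mid I\in\mathcal C\}\subset\bar A.
\]
For subsets of even size, we have $e_I^2=(-1)^{|I|/2}$ and
$e_Ie_J=(-1)^{|I\cap J|}e_Je_I$. So, by (a), $E$ is elementary abelian. By
(b), it acts on the coordinate axes of $k^n$ by distinct characters. Hence
$C_G(E)\subset\bar A$, and $C_G(E)^\circ$ is trivial.

Suppose first that $n$ is even and $\det V$ is not a square. In this case, the
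Frobenius map of $V$ fixes $e_1,\dots,e_{n-1}$ and sends $e_n$ to $-e_n$. It
sends the central element $g=e_1\cdots e_n$ to $-g$, which is not conjugate to
$g$. By Proposition~\ref{proposition:obstruction}, the rings are not
isomorphic.

In the remaining case, we may take $V$ to be $x_1^2+\cdots+x_n^2$, and
$q\equiv\pm3\bmod8$, so that $F(\sqrt2)=-\sqrt2$. Write $\gamma$ as a product
of transpositions $(i_1\,j_1)\cdots(i_s\,j_s)$ with $s$ odd, and put
\[
g_0=e_1\cdot\frac{e_{i_1}-e_{j_1}}{\sqrt2}\cdots
\frac{e_{i_s}-e_{j_s}}{\sqrt2}\in G.
\]
Then $F(g_0)=-g_0$ and $g_0e_Ig_0^{-1}=\pm e_{\gamma I}$.

On the group of even subsets $I$ with $\gamma I=I$, the commutator
$[g_0,e_I]=\pm1$ is a character. Consider the pairing $(-1)^{|I\cap J|}$ on
all even subsets. Its radical is trivial for odd $n$, and it is generated by
$\{1,\dots,n\}$ for even $n$. Our character is trivial on the radical, since
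$e_1\cdots e_n$ is central for even $n$. So it is given by pairing with some
even subset $J$. The element $g=g_0e_J$ normalizes $E$, satisfies $F(g)=-g$,
and commutes with every $e_I\in\bar A$ such that $\gamma I=I$.

If the rings were isomorphic, Proposition~\ref{proposition:obstruction} would
give $h\in C_G(E)$ with $hgh^{-1}=-g$, because $F$ fixes $E$ pointwise.
Writing $h=\pm e_I$, we would have $ge_Ig^{-1}=-e_I$. This forces
$\gamma I=I$, and then $g$ commutes with $e_I$, a contradiction.
\end{proof}

\section{Proof of Proposition~\ref{proposition:code}}

Call a subset $S$ of a finite $\F_2$-vector space $U$ \emph{admissible} if
every linear form on $U$ takes the value $1$ at a number of points of $S$
divisible by $4$, and some $\gamma\in GL(U)$ induces an odd permutation of
$S$. The restrictions of linear forms to an admissible set form a subspace of
$\F_2^S$ satisfying (a), (b) and (c). So it suffices to find an admissible set
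of each size $n\geq14$, $n\neq16$.

For $n=14$, take the nonzero vectors of the two summands of
$\F_2^3\oplus\F_2^3$. The exchange of the summands acts as a product of seven
transpositions. Adjoining the zero vector gives $n=15$.

For $17\leq n\leq20$, we use the switching construction of
\cite{heinlein,honold}, keeping track of a symmetry. Let $U_0=\F_4^2$ and let
$\gamma$ square the coordinates. It acts on $U_0\setminus\{0\}$ as a product
of six transpositions. Among the five $\F_4$-lines of $U_0$, it fixes three
and exchanges two. Let $\Lambda$ be a set of such lines containing the
exchanged pair. Put
\[
U=U_0\oplus\bigoplus_{L\in\Lambda}\F_2z_L,\qquad
S=\Bigl(U_0\setminus\bigcup_{L\in\Lambda}L\Bigr)\cup
\bigcup_{L\in\Lambda}(z_L+L),
\]
and extend $\gamma$ by $\gamma z_L=z_{\gamma L}$. As a set with an action of
$\gamma$, $S$ is isomorphic to $(U_0\setminus\{0\})\sqcup\Lambda$. Hence
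$|S|=15+|\Lambda|$, and $\gamma$ acts on $S$ by an odd permutation. A linear
form takes the value $1$ at $0$ or $8$ points of $U_0$. If it is nonzero on
$L$, it takes the value $1$ at two points of $L$ and at two points of $z_L+L$.
If it vanishes on $L$, it is constant on the four points of $z_L+L$. So $S$ is
admissible.

Finally, we may enlarge an admissible set inside a new direct summand on which
$\gamma$ acts trivially. We adjoin either the seven nonzero vectors of
$\F_2^3$, or the eight vectors of an affine hyperplane of $\F_2^4$ missing the
origin. This gives $21=14+7$, $22=14+8$ and $23=15+8$, and then every
$n\geq24$ from $n-7$. The proofs of Proposition~\ref{proposition:code} and
Theorem~\ref{theorem:main} are complete. \qed

\section{Proof of Theorem~\ref{theorem:close}}

We use the tower of finite subgroups of Friedlander and Mislin
\cite{friedlander-mislin}. Kameko \cite{kameko-2008} uses it to prove the
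injectivity in Proposition~\ref{proposition:tower} below. The new point is the
description of the image.

Fix a characteristic $p\neq\ell$ and a split connected reductive group $G$ of
dimension $d\geq1$. Choose a power $q_0$ of $p$ such that
$q_0\equiv1\bmod\ell^2$ and the corresponding Frobenius map $F_0$ acts
trivially on $H^*(G)$. This is possible because Frobenius maps induce
automorphisms of this finite group. Let $s>d$ be a power of $\ell$, and put
$F_j=F_0^{s^j}$ and $K_j=G^{F_j}$.

\begin{proposition}\label{proposition:tower}
For every smooth $G$-variety $X$, the restriction $H^*_G(X)\to H^*_{K_d}(X)$
is a monomorphism, and its image is the image of
$H^*_{K_{2d}}(X)\to H^*_{K_d}(X)$.
\end{proposition}

\begin{proof}
The Lang map $x\mapsto xF_j(x)^{-1}$ identifies $G/K_j$ with $G$. The
projection $G/K_j\to G/K_{j+1}$ becomes
$y\mapsto yF_j(y)\cdots F_j^{s-1}(y)$. On the Hopf algebra $H^*(G)$, it
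induces the $s$-th convolution power of the identity. Write the identity as
$\varepsilon+\iota$, where $\varepsilon$ is the unit for convolution. Since
$s$ is a power of $\ell$, this convolution power is
$\varepsilon+\iota^{*s}$. The image of $\iota^{*s}$ lies in the $s$-th power
of the augmentation ideal, which is zero because $s>d$. Thus
$H^i(G/K_{j+1})\to H^i(G/K_j)$ is zero for $i>0$.

Let $f_j:BK_j\to BG$ be the natural map and
$\mathcal Q_j=\tau_{\geq1}Rf_{j*}\Z/\ell$. We have compatible distinguished
triangles
\[
\Z/\ell\to Rf_{j*}\Z/\ell\to\mathcal Q_j\to\Z/\ell[1].
\]
The complex $\mathcal Q_j$ has cohomology sheaves only in degrees
$1,\dots,d$, with stalks $H^i(G/K_j)$. So
$\mathcal Q_{j+1}\to\mathcal Q_j$ is zero on cohomology sheaves. It follows
that $\tau_{\leq i}\mathcal Q_{j+1}\to\tau_{\leq i}\mathcal Q_j$ factors
through $\tau_{\leq i-1}\mathcal Q_j$ for each $i\geq1$. Therefore
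$\mathcal Q_{j+d}\to\mathcal Q_j$ is zero in the derived category.

Pulling back to $[X/G]$, we obtain compatible exact sequences
\[
H^{i-1}([X/G],\mathcal Q_j)\to H^i_G(X)\to H^i_{K_j}(X)\to
H^i([X/G],\mathcal Q_j).
\]
For $j=d$, the first map factors through $\mathcal Q_d\to\mathcal Q_0$, so it
is zero. The image of $H^i_{K_{2d}}(X)$ in $H^i_{K_d}(X)$ is killed by the
last map, since $\mathcal Q_{2d}\to\mathcal Q_d$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:close}]
Let $q_1=q_0^{s^{2d}}$. If $q$ is a power of $q_1$, then $F$ fixes $K_{2d}$
pointwise, so $G_F$ and $G_1$ are the same $K_{2d}$-variety. By
Proposition~\ref{proposition:tower}, $H^*_G(G_F)$ and $H^*_G(G_1)$ are
isomorphic to the same subalgebra of $H^*_{K_d}(G)$, compatibly with Steenrod
operations.

Let $\ell^e$ be the exact power of $\ell$ dividing $q_1-1$. Any prime power
$q\equiv1\bmod\ell^e$ generates the same closed subgroup of $\Z_\ell^\times$
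as some power $q'$ of $q_1$. By Broto, M{\o}ller and Oliver
\cite[Theorem A]{broto-moller-oliver}, for such $q$ and $q'$ the groups
$G(\F_q)$ and $G(\F_{q'})$ have equivalent $\ell$-fusion systems. Hence their
mod $\ell$ cohomology algebras are isomorphic over the Steenrod algebra.
\end{proof}

\section{Proof of Theorem~\ref{theorem:additive}}

We show that the two Poincar\'e series have different residues at a root of
unity. Put $n=\ell^m$, $r=n+1$ and $G=SL_n/\mu_\ell$. The centre $Z$ of $G$ is
cyclic of order $\ell^{m-1}$. Let $Z_0$ be its subgroup of order $\ell$. The
hypotheses on $q$ say that $Z_0\subset Z^F\neq Z$.

Identify $k^n$ with the space of functions on $\F_\ell^m$. The translations
and the multiplications by characters lie in $SL_n(\F_q)$, and they generate a
subgroup $E_0\cong\F_\ell^{2m}$ of $G^F$. Let $\bar E$ be its image in
$PGL_n$. We recall three standard consequences of the representation theory of
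Heisenberg groups. The group $\bar E$ is its own centralizer. Its normalizer
induces on it the group $Sp_{2m}(\F_\ell)$ preserving the commutator pairing.
Every irreducible elementary abelian $\ell$-subgroup of $PGL_n$ is conjugate
to $\bar E$. Put
\[
E=E_0\times Z_0,\qquad C=C_G(E)=E_0\times Z,\qquad N=N_G(E),
\]
so that $W=N/C\cong Sp_{2m}(\F_\ell)$. For $\sigma\in\{1,F\}$, put
\[
X=G_\sigma,\qquad H=H^*_G(X),\qquad M=H^*_C(X^E).
\]
The group $Z_0$ acts trivially on $X$, we have $X^E=C$, and $W$ acts on $M$.
By Theorem~\ref{theorem:quillen}, $H$ and $M$ are finite modules over the
subring $B\subset H^*(BG)$ of classes of even degree.

Let $\theta\in B$ be the top Chern class of the conjugation representation on
$n\times n$ matrices modulo scalars. It vanishes on each elementary abelian
subgroup whose image in $PGL_n$ is reducible. On $C$, it is the product of the
first Chern classes of the nontrivial characters of $\bar E$. The group $W$
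acts freely on the locus $\theta\neq0$ of generic vectors in
$\bar E\otimes\Omega$, so the trace is surjective onto the invariant functions
on this locus. Hence there are a homogeneous polynomial $a$ in these Chern
classes and an integer $b$ such that
\begin{equation}\label{equation:trace}
\sum_{w\in W}w(a)=\theta^b.
\end{equation}

\begin{proposition}\label{proposition:localization}
The restriction $H[\theta^{-1}]\to M[\theta^{-1}]^W$ is an isomorphism.
\end{proposition}

\begin{proof}
We use Quillen's reduction to elementary abelian stabilizers \cite{quillen}.
Embed $G$ in some $GL_d$ by the $\ell$-th exterior power. Let $S$ be the group
of diagonal matrices of order dividing $\ell$, and put $Y=GL_d/S$ and
$X'=X\times Y$. By the Leray--Hirsch theorem, $H^*_G(X')$ and
$H^*_C(X^E\times Y)$ are free over $H$ and $M$, respectively, on the same
$W$-invariant classes coming from $H^*(BS)$. So it suffices to show that
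\[
H^*_G(X')\to H^*_C(X^E\times Y)^W
\]
is an isomorphism after inverting $\theta$.

The group $Z_0$ maps to scalars in $S$, so it acts trivially on $X'$. Thus
every stabilizer in $G$ of a point of $X'$ is elementary abelian and contains
$Z_0$. Either it is conjugate to $E$, or $\theta$ vanishes on it. The stack
$[X'/G]$ is a smooth separated Deligne--Mumford stack, so it is \'etale
locally a quotient of a smooth scheme by a stabilizer. As $E$ is a maximal
elementary abelian subgroup, the points with stabilizer conjugate to $E$ form
a smooth closed substack, namely $[X'^E/N]$.

By Theorem~\ref{theorem:quillen}, $\theta$ is nilpotent on the complement. So
the Gysin map of this substack is an isomorphism after inverting $\theta$. The
group $E$ acts on the normal spaces by nontrivial characters of $\bar E$.
Hence the Euler class of the normal bundle is nonzero under every homomorphism
to $\Omega$ under which $\theta$ is nonzero, and it is a unit after inverting
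$\theta$. Therefore the restriction $H^*_G(X')\to H^*_N(X'^E)$ is an
isomorphism after inverting $\theta$. The same argument applies to
$H^*_C(X^E\times Y)\to H^*_C(X'^E)$.

Finally, consider the Galois cover $\phi:[X'^E/C]\to[X'^E/N]$ with group $W$.
All stabilizers equal $E\subset C$, so the kernel of $\phi^*$ is nilpotent by
Theorem~\ref{theorem:quillen}. By \eqref{equation:trace}, $\phi_*a-\theta^b$
is in this kernel, so $\phi_*a$ is a unit after inverting $\theta$. We have
$\phi_*(a\cdot\phi^*y)=\phi_*a\cdot y$ for all $y$, and
$\phi^*\phi_*(ay)=\theta^by$ for invariant $y$. These formulas show that,
after inverting $\theta$, the map $\phi^*$ is an isomorphism onto the
invariants.
\end{proof}

Choose homogeneous elements $f_1,\dots,f_s\in B$, of degrees not divisible by
$2r$, that generate the ideal generated by all such elements. We note that
$\ell$ has multiplicative order $2m$ modulo $r=\ell^m+1$.

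\begin{proposition}\label{proposition:finite}
The algebra $B/(f_1,\dots,f_s,\theta)$ is finite dimensional.
\end{proposition}

\begin{proof}
Homomorphisms from $B$ to $\Omega$ extend uniquely to $H^*(BG)$. Consider one
that kills all $f_i$, given by $A\neq1$ and a generic $v\in A\otimes\Omega$.
It suffices to show that the image $\bar A$ of $A$ in $PGL_n$ is irreducible,
for then $\theta(v)\neq0$.

Let $\eta\in\Omega$ be a primitive $r$-th root of unity. Then $v$ and $\eta v$
define the same homomorphism. By Theorem~\ref{theorem:quillen}, some
$w\in N_G(A)$ has the eigenvalue $\eta$ on $A$. As $w$ fixes $A\cap Z$, this
eigenvalue occurs on $\bar A$.

Let $R\subset\bar A$ be the radical of the commutator pairing. Its inverse
image in $GL_n$ is abelian. The element $w$ permutes its weights on $k^n$,
which number at most $n$, and their ratios span the dual of $R$. So the dual
of $R$ is a subquotient of a permutation module of dimension at most $n$, and
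the eigenvalues of $w$ on $R$ have order at most $n<r$. Thus $\eta$ occurs on
$\bar A/R$. Since $\eta$ has degree $2m$ over $\F_\ell$, the dimension of
$\bar A/R$ is at least $2m$. The irreducible constituents of $k^n$ under
$\bar A$ have dimension $|\bar A/R|^{1/2}\geq n$, so $\bar A$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:additive}]
Choose $\zeta\in\mathbb C$ of order $2r$ if $\ell$ is odd, and of order $r$ if
$\ell=2$. In both cases, $\zeta^2$ has order $r$ and $(-\zeta)^r=-1$. Let
$P(t)$ be the Poincar\'e series of $H$. For $w\in W$ of order prime to $\ell$,
let $P_w(t)=\sum_i\chi_i(w)t^i$, where $\chi_i$ is the Brauer character of
$M^i$. First, we prove the following form of Molien's formula: the function
\begin{equation}\label{equation:molien}
P(t)-\frac1{|W|}\sum_wP_w(t)
\end{equation}
has no pole at $\zeta$, where the sum is over elements of order prime to
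$\ell$.

Consider the Koszul homology modules $H_j(f;H)$ and $H_j(f;M)$ for
$f=(f_1,\dots,f_s)$. They are finite over $B/(f)$. By
Proposition~\ref{proposition:finite}, inverting $\theta$ does not change them
in large degrees. By \eqref{equation:trace}, after inverting $\theta$, the
identity is the trace of the operator $a\theta^{-b}$ of degree $0$. So taking
$W$-invariants commutes with Koszul homology after inverting $\theta$.
Moreover, by Higman's criterion, $H_j(f;M)$ is a projective $\F_\ell W$-module
in each large degree. By Proposition~\ref{proposition:localization}, we have
$H_j(f;H)\cong H_j(f;M)^W$ in large degrees.

The invariants of a projective module with Brauer character $\chi$ have
dimension $|W|^{-1}\sum_w\chi(w)$. Taking Euler characteristics, we see that
the product of \eqref{equation:molien} and $\prod_i(1-t^{\deg f_i})$ is a
polynomial. The latter factor is nonzero at $\zeta$, so the assertion follows.

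Next, we compute $P_w(t)$. The orbits of $C$ on $X^E=C$ form the group
\[
\bar C=C/\{z\sigma(z)^{-1}\mid z\in Z\}=E_0\times\bar Z,
\qquad |\bar Z|=|Z^\sigma|,
\]
and every stabilizer is $C^\sigma=E_0\times Z^\sigma$. Thus $M$ is a sum of
copies of $H^*(BC^\sigma)$ indexed by $\bar C$. An element $h\in N$ acts on
$\bar C$ by the affine map $x\mapsto(hxh^{-1})\cdot h\sigma(h)^{-1}$. Since
$w$ has order prime to $\ell$, it has a fixed point on $\bar C$, and
$C^\sigma\cong\bar E\times Z^\sigma$ as a $\langle w\rangle$-module. Hence
\[
P_w(t)=\frac{|\bar C^w|}{1-t}\prod_\lambda\frac{1+\lambda t}{1-\lambda t^2}.
\]
Here $\bar C^w$ is the subgroup fixed by conjugation, and $\lambda$ runs over
the complex lifts of the $2m$ eigenvalues of $w$ on the dual of $\bar E$. For
$\ell=2$, the product equals $\prod_\lambda(1-\lambda t)^{-1}$, as it should,
because squaring permutes the $\lambda$'s.

If $P_w$ has a pole at $\zeta$, then $\zeta^{-2}$ is one of the $\lambda$'s.
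In that case, the $\lambda$'s are exactly the $2m$ distinct numbers
$\zeta^{-2\ell^j}$, $0\leq j<2m$. None of them is $1$, so $\bar C^w=\bar Z$.
None of them is $-\zeta^{-1}$, so $P_w$ has a simple pole at $\zeta$. Its
residue is $|Z^\sigma|$ times a nonzero number independent of $w$ and
$\sigma$. Such elements $w$ exist. Indeed, the cyclic group of order $r$ of
elements of $\F_{n^2}$ of norm $1$ over $\F_n$ preserves a nondegenerate
alternating form on $\F_{n^2}\cong\F_\ell^{2m}$.

By \eqref{equation:molien}, the residue of $P(t)$ at $\zeta$ is $|Z^\sigma|$
times a nonzero number independent of $\sigma$. Since $Z^F\neq Z$, the series
for $\sigma=F$ and $\sigma=1$ are different.
Proposition~\ref{proposition:models} completes the proof.
\end{proof}

\section{Questions}

We end with what remains open. When $(*)$ fails, Theorem~\ref{theorem:main}
makes no assertion for $n\leq13$ or $n=16$. For $n\leq9$, the cohomology of
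$B\spin(n)$ is a polynomial algebra and direct computation is possible, as in
\cite{kaji,kishimoto-kono}. For $10\leq n\leq13$, no code satisfies (a) and
(b) of Proposition~\ref{proposition:code}, by \cite{heinlein}. We have neither
a proof nor a counterexample in the following cases.

\begin{question}
Let $q\equiv5\bmod8$ and $n\in\{10,11,12,13,16\}$. Are the mod $2$ cohomology
rings of $B\spin_n(\F_q)$ and $\Loop B\spin(n)$ isomorphic?
\end{question}

The groups in Theorem~\ref{theorem:additive} are not simply connected. So our
results do not decide the additive form of Conjecture~\ref{conjecture:tezuka}
for simply connected groups. By \cite{grodal-lahtinen}, that question only
concerns exceptional groups at $\ell=2,3,5$.

\end{document}
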